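\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\title{Gr\"{o}bner Bases of Ideals with a Parameter in the Exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{lemma}{Lemma}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{defi}{Definition}
\theoremstyle{definition}
\newtheorem{ex}{Example}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\kk}{\mathbf{k}}
\newcommand{\lt}{\operatorname{lt}}

\begin{document}
\maketitle

\begin{abstract}
Let $I_k$ be generated by finitely many polynomials whose exponents depend linearly on a natural number $k$. Yokoyama
asked whether the reduced Gr\"{o}bner basis of $I_k$ takes a stable form for large $k$, and whether such a form can be
computed. We show that stability fails already for zero-dimensional binomial ideals: the values of $k$ for which a
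given term is a leading term can form any set decidable in linear space, for instance the set of primes. For membership
in binomial ideals exactly these sets occur. The instability also appears in radical ideals and in the Tjurina numbers
of series of singularities. Finally we prove that stability is undecidable, and that no algorithm finds a description
of the bases in Presburger arithmetic, even when one is known to exist.
\end{abstract}

\section*{Introduction}
A system of polynomial equations may depend on a parameter through its coefficients or through its exponents. In the
first case finitely many case distinctions suffice to write down a Gr\"{o}bner basis for all values of the parameter
\cite{weispf:comprehensive}. The second case arises, for example, from series of singularities such as
\[x^2z+yz^2+y^{4k+1}+axy^{3k+1}+bzy^{2k+1},\qquad k=1,2,\ldots\]
Prompted by computations of Takahashi with such series, Yokoyama \cite{yok:rims}, \cite{yok:issac} posed two problems in
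2004 for ideals $I_k$ whose generators have a parameter $k$ in the exponents.
\begin{itemize}
\item \emph{Stability.} Does the form of the reduced Gr\"{o}bner basis of $I_k$ stabilize for large $k$, or is it at
least determined uniformly by $k$? If one cares only about solutions, the same can be asked for the radical of $I_k$.
\item \emph{Computability.} When the form is stable, can it be found by a computation whose length does not depend on
$k$?
\end{itemize}

Yokoyama treated the univariate case and certain cases in which the parameter occurs on a single variable
\cite{yok:issac}, \cite{yok:two}. Pan and Wang \cite{panwang} gave criteria under which a uniform basis is obtained by
replacing the parametric powers with new variables. Weispfenning \cite{weispf:binomials} observed that Buchberger's
algorithm need not run uniformly in $k$, and he stated positive results, with a finite case distinction on $k$, for input
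consisting of terms and binomials. Several neighbouring results also point towards periodic behaviour. The Betti numbers
of shifted monomial curves are eventually periodic \cite{vu}, and counting problems in one-parameter Presburger
arithmetic have eventually quasi-polynomial answers \cite{bgw}.

We answer the stability question in the negative, even if one asks only for the leading terms and admits only binomial
ideals. Given any set $S\subset\N$ which is decidable in linear space, we construct a zero-dimensional binomial ideal
$I_k$ and a term $t_k$ such that, for large $k$, the term $t_k$ is a leading term of $I_k$ precisely when $k\in S$. So no
finite case distinction by inequalities and congruences on $k$ can determine the leading terms of all binomial input.
Taking radicals does not help.

The computability question depends on what is accepted as a uniform description. We answer it in the negative for
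descriptions by linear inequalities and congruences, that is, by formulas of Presburger arithmetic. These allow the
number of basis elements to grow with $k$. We do not settle the narrower version in which this number is promised to be
bounded.

The closest earlier construction is that of Mayr and Meyer \cite{mayrmeyer}, who simulate bounded counter machines by
binomials. From their work we take the idea of testing a counter for zero by means of a complementary counter. Their
ideals have more and more variables as the bound grows. Here the ring is fixed, the exponent $k$ is both the bound and
the input, and we have to control all terms, including those which encode no configuration of a machine.\\

\noindent In section \ref{secprog} \emph{(Programs and their ideals)} we attach an ideal to a simple kind of program and
determine its quotient ring. Section \ref{secstab} \emph{(The stability problem)} contains the main theorem and its
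consequences for radical ideals and for singularities. The two undecidability results are proved in section
\ref{seccomp} \emph{(The computability problem)}.

\subsection*{Preliminaries and notation}
Let $K$ be a field, $\N=\{0,1,2,\ldots\}$ and $\T$ the set of terms (power products) of $K[x]=K[x_1,\ldots,x_n]$. We use
the degree reverse lexicographic order and write $\lt(I)$ for the set of leading terms of the nonzero elements of an
ideal $I$.

An \emph{ep-term} (term with an exponent parameter) is an expression $t_k=x^{\beta+k\gamma}$ with $\gamma\in\N^n$ and
$\beta\in\Z^n$, where $\beta_i\geq0$ if $\gamma_i=0$. An \emph{ep-polynomial} is a $K$-linear combination of ep-terms. An
\emph{ep-ideal} is a sequence of ideals $I_k$ given by finitely many ep-polynomials. We always assume that $k$ is large
enough to make all exponents nonnegative. In this article an ideal or ep-ideal is called \emph{binomial} if each of its
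given generators is a term or a difference of two terms.

A subset of $\N^r$ is \emph{definable} if it is first-order definable in $(\N,+,<)$. Terms are identified with their
exponent vectors, so divisibility and the term order are definable. We need three standard facts (see \cite{woods}):
\begin{itemize}
\item The first-order theory of $(\N,+,<)$ is decidable.
\item A definable subset of $\N$ is eventually periodic.
\item If $X\subset\N\times\N^r$ is definable and all its fibres $X_k$ are finite, then $|X_k|$ is given by a
quasi-polynomial for large $k$.
\end{itemize}

To make our statements independent of a particular notion of stability, we use a very weak notion and a stronger one.

\begin{defi}
An ep-ideal $I_k$ is \emph{weakly stable} if $\{k;\ t_k\in\lt(I_k)\}$ is eventually periodic for every ep-term $t_k$.
A binomial ep-ideal with reduced Gr\"{o}bner bases $G_k$ is \emph{semilinear} if the sets
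\[\{(k,t);\ t\in G_k\}\quad\text{and}\quad\{(k,t,t');\ t-t'\in G_k\}\qquad(t,t'\in\T)\]
are definable.
\end{defi}

Semilinear ideals are weakly stable. So is every ep-ideal whose Gr\"{o}bner basis, for large $k$ in each residue class
modulo some number, has a fixed number of elements with leading exponents polynomial in $k$. Nothing is required of the
coefficients or of the lower terms.

A binomial ideal $I$ defines an undirected graph on $\T\cup\{0\}$. For every $w\in\T$, a generator $t-t'$ contributes an
edge between $wt$ and $wt'$, and a generator $t$ contributes an edge between $wt$ and $0$. We write $\sim$ for
connectedness in this graph and regard $0$ as smaller than all terms. The following is well known (cf.
\cite{mayrmeyer}, \cite{eisenbudsturmfels}).

\begin{lemma}\label{lemgraph}
The classes of $\sim$ which do not contain $0$ form a basis of $K[x]/I$. A term $t$ lies in $\lt(I)$ if and only if it is
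not the least element $\overline{t}$ of its class. The reduced Gr\"{o}bner basis consists of the polynomials
$t-\overline{t}$, where $t$ runs through the minimal generators of $\lt(I)$.
\end{lemma}
\noindent Proof: As a vector space, $I$ is spanned by the differences of the endpoints of the edges. Hence a polynomial
lies in $I$ if and only if its coefficients sum to zero on every class not containing $0$. All three assertions follow
from this. \qed

\begin{ex}
The reduced Gr\"{o}bner basis of $\langle x^k-1,x^2-1\rangle$ is $x^2-1$ for even $k$ and $x-1$ for odd $k$. This
ep-ideal is semilinear.
\end{ex}

\begin{ex}\label{extwo}
Consider
\[I_k=\big\langle u(aB-Ab),\ v(a^2B-A^2b),\ (u-v)A^k,\ (u-v)B^k\big\rangle.\]
For $0\leq\xi,\eta\leq k$ put $u(\xi,\eta)=ua^\xi A^{k-\xi}b^\eta B^{k-\eta}$, and define $v(\xi,\eta)$ in the same way.
If $2\xi\leq k$ then
\[u(\xi,0)\sim u(0,\xi)\sim v(0,\xi)\sim v(2\xi,0)\sim u(2\xi,0).\]
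Give $u(\xi,\eta)$ the weight $\xi+\eta$ and $v(\xi,\eta)$ the weight $\xi+2\eta$. Along an edge the weight is preserved,
doubled or halved. Therefore $u(1,0)-u(k,0)\in I_k$ if and only if $k$ is a power of two.
\end{ex}

\section{Programs and their ideals}
\label{secprog}
The ideal of example \ref{extwo} carries out the instruction $\xi\mapsto2\xi$. We now admit several registers and
arbitrary finite lists of instructions of this kind. Products of vectors are taken componentwise, and
$\kk=(k,\ldots,k)$.

\begin{defi}
A \emph{program} with $d$ registers consists of a finite set $Q$ of states, a distinguished state $q_0\in Q$ and a finite
nonempty set of moves. A \emph{move} has two \emph{ends}, the source $(q,\alpha,r)$ and the target $(q',\alpha',r')$. Here
$q,q'\in Q$, the vectors $\alpha,\alpha'\in\N^d$ have their zeros in the same positions, and each of the $d$ entries of
$r$ and of $r'$ is a natural number or the symbol $k$.
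\end{defi}

Let $k$ be larger than all numbers occurring in the program. A \emph{configuration} is an element of $Q\times\N^d$. A
move provides the \emph{arcs}
\[(q,\alpha\eta+r)\longrightarrow(q',\alpha'\eta+r'),\qquad\eta\in\N^d.\]
We call $Q\times\{0,\ldots,k\}^d$ the \emph{box}. The undirected graph $\Gamma_k$ has as vertices the configurations in
the box and one further vertex $0$. Every arc starting in the box gives an edge. This edge joins the start of the arc to
its endpoint if the endpoint lies in the box, and to $0$ otherwise. We denote by $\nu(k)$ the number of components of
$\Gamma_k$ which do not contain $0$, and we put $z=(q_0,0)$.

The ideal of the program lives in the polynomial ring in the $n=4d+2$ variables
\[u>v>a_1>A_1>b_1>B_1>\cdots>a_d>A_d>b_d>B_d.\]
A \emph{label} is a state or an end of a move, where each move has two labels of its own. Number the labels from $0$ to
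$\ell$, beginning with $q_0$, and identify label number $j$ with the term $u^jv^{\ell-j}$. For
$\xi\in\{0,\ldots,k\}^d$ put
\[a(\xi)=\prod_{i=1}^d a_i^{\xi_i}A_i^{k-\xi_i},\qquad B=\prod_{i=1}^d B_i.\]
A configuration $c=(q,\xi)$ in the box is represented by the term $[c]=q\,a(\xi)B^k$.

\begin{defi}
The \emph{ideal of the program} is the ep-ideal $I_k$ with the following generators, where $i=1,\ldots,d$.
\begin{enumerate}
\item[(G1)] $m\,(a_i^{\alpha_i}B_i-A_i^{\alpha_i}b_i)$ for every end $m=(q,\alpha,r)$.
\item[(G2)] $(q-m)B^k$ for every end $m=(q,\alpha,r)$.
\item[(G3)] $m\,a(r)-m'a(r')$ for every move with ends $m=(q,\alpha,r)$ and $m'=(q',\alpha',r')$.
\item[(G4)] $m'a_i^{k+1-\alpha_i'}b_i$ for every target $m'=(q',\alpha',r')$ with $\alpha_i'>0$.
\item[(G5)] $B^kb_i$ and $B^kB_i$, and also $m\,a(r)a_i$ and $m\,a(r)A_i$ for every end $m=(q,\alpha,r)$.
\item[(G6)] $a_i^{k+1},A_i^{k+1},b_i^{k+1},B_i^{k+1}$ and all terms of degree $\ell+1$ in $u,v$.
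\end{enumerate}
\end{defi}

This ideal is binomial and zero-dimensional. It is homogeneous for the multidegree $(\lambda,\delta,\varepsilon)$, where
$\lambda$ is the degree in $u,v$, $\delta_i$ is the degree in $a_i,A_i$, and $\varepsilon_i$ is the degree in $b_i,B_i$.
The terms $[c]$ have the \emph{main degree} $(\ell,\kk,\kk)$. The least term of this degree is
$[z]=v^\ell\prod_iA_i^kB_i^k$, so by lemma \ref{lemgraph}
\begin{equation}\label{eqleast}
[z]\in\lt(I_k)\iff[z]\in I_k.
\end{equation}

Fix a multidegree with $\lambda=\ell$. Its terms correspond to triples $(m,\xi,\eta)$, where $m$ is a label and
$0\leq\xi\leq\delta$, $0\leq\eta\leq\varepsilon$ are the exponents of the $a_i$ and of the $b_i$. If $m=(q,\alpha,r)$ is
an end, we call $\xi+\alpha\eta$ the \emph{weight} of the term. A nonempty set consisting of all terms with given
multidegree, end and weight is called a \emph{segment}. Every other term of $K[x]$ is regarded as a segment by itself.

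\begin{lemma}\label{lemedges}
Without changing the relation $\sim$, the edges of $I_k$ between two terms can be reduced to the following ones, all in
multidegrees with $\lambda=\ell$.
\begin{enumerate}
\item Edges inside the segments. They make every segment connected.
\item For $\varepsilon=\kk$ only: the edges between $(q,\xi,0)$ and $(m,\xi,0)$, where $m$ is an end with state $q$.
\item For $\delta=\kk$ only: the edges between $(m,r,\eta)$ and $(m',r',\eta)$, where $m,m'$ are the ends of a move.
\end{enumerate}
A segment belonging to an end is joined to at most one other segment by edges of type 2, and to at most one by edges of
type 3.
\end{lemma}
\noindent Proof: For $\lambda<\ell$ there are no edges between terms. For $\lambda>\ell$ every term is joined to $0$ by
(G6), so the edges between terms may be deleted. Let $\lambda=\ell$.

The multiples of (G1) join $(m,\xi,\eta)$ to $(m,\xi-\alpha_ie_i,\eta+e_i)$ whenever both triples are admissible. Here
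$e_i$ is the $i$-th unit vector. These edges preserve the weight. For a given weight $\omega$, the admissible $\eta$ are
those with $0\leq\eta_i\leq\varepsilon_i$ and $0\leq\omega_i-\alpha_i\eta_i\leq\delta_i$. They form a product of intervals
of integers, so the segment is connected.

A multiple of (G2) has $\varepsilon\geq\kk$. If $\varepsilon\neq\kk$, both of its terms are joined to $0$ by (G5), and the
edge may be deleted. If $\varepsilon=\kk$ we get the edges of type 2. In the same way (G3) leaves only the edges of type 3.

An edge of type 2 can join a segment of weight $\omega$ only to $(q,\omega,0)$. An edge of type 3 joins segments of weights
$\alpha\eta+r$ and $\alpha'\eta+r'$. Each of these weights determines the other, because $\alpha$ and $\alpha'$ have the
same zeros. \qed

\vspace{3mm}

By a \emph{block} we mean a component of the graph on $\T$ formed by the edges of lemma \ref{lemedges}. A set of terms is
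\emph{null} if it contains a multiple of one of the terms (G4), (G5), (G6). Thus the classes of $\sim$ not containing $0$
are the blocks which are not null. A block is \emph{active} if it contains some $[c]$.

\begin{lemma}\label{lemsim}
For configurations $c,c'$ in the box we have $[c]\sim[c']$ if and only if $c$ and $c'$ are connected in $\Gamma_k$.
Likewise $[c]\sim0$ if and only if $c$ is connected to $0$.
\end{lemma}
\noindent Proof: We work in the main degree, where (G5) and (G6) have no multiples. A segment of weight $\omega$ belonging
to an end with state $q$ is joined to a term $[c]$ exactly when $\omega\leq\kk$, and then $c=(q,\omega)$.

We claim that a segment is null if and only if it belongs to a target and $\omega\not\leq\kk$. A multiple of (G4) has
$\xi_i\geq k+1-\alpha_i'$ and $\eta_i\geq1$, hence $\omega_i>k$. Conversely suppose $\omega_i>k$, and choose a term of the
segment with $\eta_i$ minimal. Since $\xi_i\leq k$, we have $\alpha_i'>0$ and $\eta_i\geq1$. Minimality forces
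$\xi_i+\alpha_i'>k$, so the term is a multiple of (G4).

Now remove the terms $[c]$. By lemma \ref{lemedges} what remains falls into single segments and pairs of segments. A
single segment is attached to at most one $[c]$, and if it is attached then it is not null. So it creates no connection.
A pair has weights $\alpha\eta+r$ and $\alpha'\eta+r'$ and corresponds to an arc $c\to c'$. There are three cases.
\begin{itemize}
\item If $c$ and $c'$ lie in the box, the pair joins $[c]$ to $[c']$ and is not null.
\item If only $c$ lies in the box, the pair joins $[c]$ to $0$.
\item If $c$ lies outside the box, the pair is either attached to nothing, or it is attached only to $[c']$ and is not
null.
\end{itemize}
Finally every arc starting in the box comes from a pair. Indeed $\eta_i\leq k$ whenever $\alpha_i>0$, and we may take
$\eta_i=0$ whenever $\alpha_i=0$. Hence the connections are exactly the edges of $\Gamma_k$. \qed

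\begin{theo}\label{theoprog}
Let $I_k$ be the ideal of a program.
\begin{enumerate}
\item There is a quasi-polynomial $P$ such that $\dim_KK[x]/I_k=P(k)+\nu(k)$ for large $k$.
\item Suppose that for large $k$ the collection of components of $\Gamma_k$ not containing $0$ is independent of $k$. Then
$I_k$ is semilinear.
\end{enumerate}
\end{theo}
\noindent Proof: Call two terms \emph{close} if one can pass from the segment of the first to the segment of the second
in at most two steps along edges of type 2 or 3. The multidegree and the weight are linear in the exponents, with constant
coefficients. So closeness is a definable relation between $k$ and two terms.

Outside the main degree at most one of the types 2 and 3 occurs. There a block is a single segment, a pair of segments, or
a term $(q,\xi,0)$ together with the segments attached to it. In the main degree an inactive block is a single segment or
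a pair, and every term of an active block is close to some $[c]$. Consequently a term lies in an active block if and only
if it is close to some $[c]$, and otherwise its block consists of the terms close to it. Being a multiple of an ep-term is
also definable. So the restriction of $\sim$ to $0$ and the terms of inactive blocks is definable.

In particular the least terms of the inactive blocks which are not null form a definable family of finite sets. Their
number is a quasi-polynomial $P(k)$ for large $k$. By lemma \ref{lemsim} there are $\nu(k)$ active blocks which are not
null. This proves (1).

Under the hypothesis of (2), there is a fixed finite list of configurations, divided into fixed classes, such that for
large $k$ all other configurations of the box are connected to $0$. Every term of an active block is close to some $[c]$,
so the whole relation $\sim$ is definable for large $k$. By lemma \ref{lemgraph} the same holds for the reduced Gr\"{o}bner
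bases. The finitely many remaining values of $k$ contribute only finitely many polynomials. \qed

\section{The stability problem}
\label{secstab}
A set $S\subset\N$ is \emph{decidable in linear space} if some deterministic Turing machine, given $k$ in binary, decides
whether $k\in S$ using $O(\log k)$ cells. Examples are the squares, the powers of two and the primes.

In constructing programs we will use the following remark. The sets $\{\alpha\eta+r;\ \eta\in\N^d\}$ with
$\alpha,r\in\N^d$ are the products of points and infinite arithmetic progressions. Their finite unions are closed under
Boolean operations, and the result can be computed. So if $X$ is a Boolean combination of such sets, finitely many moves
provide exactly the arcs $(q,\xi)\to(q',\xi)$ with $\xi\in X$.

\begin{lemma}\label{lemspace}
Let $S$ be decidable in linear space. There is a program with the following properties for large $k$. If $k\in S$, then
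$\Gamma_k$ is connected. If $k\notin S$, then $\Gamma_k$ has exactly two components, one containing $z$ and the other
containing $0$. The program can be computed from a Turing machine for $S$ and its space bound.
\end{lemma}
\noindent Proof: \emph{Stacks.} We read a positive integer as a stack of bits whose bottom is marked by the leading binary
digit. Pushing the bit $j$, popping the bit $j$ and recognizing the empty stack are the instructions
\[\eta\to2\eta+j,\qquad2\eta+2+j\to\eta+1,\qquad1\to1.\]
Each of them is a move, with $\eta_i\to\eta_i$ in the other registers. A stack of height at most
$L=\lfloor\log_2k\rfloor-1$ has a value below $k$.

Code the tape symbols by strings of bits and cut the tape at the head. This gives two stacks of height at most $CL$, for a
constant $C$ and large $k$. Spread each of them over $C$ registers by storing its $h$-th bit in register number $h$ modulo
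$C$, and keep its height modulo $C$ in the state. One more register has the initial value $k$. It is only popped, in order
to copy the input to the tape. We obtain a deterministic program with, say, $d'$ registers, whose run stays in the box and
stops. We arrange that it stops in the state $q_0$ exactly when $k\in S$, and that no move starts in $q_0$. The run repeats
no configuration, so it has fewer than $(k+1)^{d'+1}$ steps for large $k$.

\emph{A clock.} Add $d'+1$ registers with initial value $k$. Replace every move by its combinations with the instructions
\[(0,\ldots,0,\eta_j+1,\eta_{j+1},\ldots)\to(k,\ldots,k,\eta_j,\eta_{j+1},\ldots),\qquad j=1,\ldots,d'+1,\]
on the new registers. They count down in base $k+1$, so the run is not interrupted. Along every arc the new registers
decrease lexicographically, read from the right. Hence there are no directed cycles, even among configurations which the
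run never visits. Let $c_k$ be the initial configuration.

\emph{Completion.} In the state $q_0$ add moves which decrease the first nonzero register by one. Add a state $\bot$ with
one move, which increases the first register by one. If a configuration with a state other than $q_0,\bot$ starts no arc,
send it to the state $\bot$ with its registers unchanged. This is possible by the remark above, since the symbol $k$ has
not been used in any source.

There are still no directed cycles. Every configuration except $z$ has exactly one successor, and $z$ has none. Following
the successors in $\Gamma_k$ leads from every vertex to $z$ or to $0$, and the outcome is the same for both endpoints of an
edge. So there are exactly two components. The configuration $c_k$ lies in the component of $z$ if and only if $k\in S$,
while $(\bot,0)$ lies in the component of $0$. To finish, add the single arc $c_k\to(\bot,0)$. It is given by a move with
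$\alpha=\alpha'=0$. \qed

\vspace{3mm}

\noindent This brings us to the main theorem.

\begin{theo}\label{main}
Let $K$ be any field. For $S\subset\N$ the following are equivalent.
\begin{enumerate}
\item $S$ is decidable in linear space.
\item There are a binomial ep-ideal $I_k$ and an ep-term $t_k$ such that, for large $k$, we have $t_k\in I_k$ if and only
if $k\in S$.
\item There are a homogeneous, zero-dimensional, binomial ep-ideal $I_k$, an ep-term $t_k$ and a quasi-polynomial $P$ such
that for large $k$
\[k\in S\iff t_k\in I_k\iff t_k\in\lt(I_k)\]
and
\[\dim_KK[x]/I_k=\begin{cases}P(k)&\text{if }k\in S,\\ P(k)+1&\text{if }k\notin S.\end{cases}\]
\end{enumerate}
In particular there are zero-dimensional binomial ep-ideals which are not weakly stable.
\end{theo}
\noindent Proof: Assume (1). Take the ideal of the program of lemma \ref{lemspace} and put $t_k=[z]$. Then (3) follows from
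lemma \ref{lemsim}, equivalence (\ref{eqleast}) and theorem \ref{theoprog}. Clearly (3) implies (2).

Assume (2). By lemma \ref{lemgraph} the condition $t_k\in I_k$ does not depend on $K$, so we may take $K=\Q$. Let
$f_1,\ldots,f_s$ be the generators and $D=O(k)$ a bound for their degrees. Hermann's bound (see the appendix of
\cite{mayrmeyer}) says that if $t_k\in I_k$, then $t_k=\sum g_jf_j$ with $\deg g_j\leq\deg t_k+(sD)^{2^n}$. As $n$ and $s$
are fixed, only terms of degree at most $k^C$ occur in the products $g_jf_j$, for a constant $C$. By the argument of lemma
\ref{lemgraph}, we have $t_k\in I_k$ if and only if $t_k$ is connected to $0$ through terms of degree at most $k^C$.

The vertices of this finite graph can be written with $O(\log k)$ bits, and adjacency can be tested in space $O(\log k)$.
By Reingold's theorem \cite{reingold}, connectedness of two vertices in an undirected graph with $N$ vertices is decidable
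in deterministic space $O(\log N)$. Running this algorithm, and recomputing adjacencies when they are needed, decides $S$ in
space $O(\log k)$. \qed

\vspace{3mm}

The choice of the term order is immaterial in (3). It was used only to make $[z]$ the least term of its multidegree. For
any term order this can be arranged by exchanging the names within the pairs $(u,v)$, $(a_i,A_i)$ and $(b_i,B_i)$.

\subsection{Radical ideals and singularities}
The ideals constructed so far are supported at one point, and one might suspect that nilpotent elements cause the
instability. This is not the case. In this subsection $I_k\subset\Q[x]$ is the ideal constructed from $S$ in the proof of
theorem \ref{main}, with generators $f_1,\ldots,f_s$ of degrees $D_1,\ldots,D_s$. These degrees are linear in $k$. We have
$s\geq6$, and for large $k$ the ideal contains all $x_i^{k+1}$. Let $w_1,\ldots,w_s$ be new variables, smaller than the
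$x_i$.

\begin{cor}
The ep-ideal
\[J_k=\big\langle x_1^{k+1}-1,\ldots,x_n^{k+1}-1,\ w_1^{D_1}-f_1-3,\ldots,w_s^{D_s}-f_s-3\big\rangle\subset\Q[x,w]\]
is radical and has exactly $(k+1)^nD_1\cdots D_s$ complex zeros. For large $k$ we have $t_k\in\lt(J_k)$ if and only if
$k\in S$. Hence radical, zero-dimensional ep-ideals need not be weakly stable.
\end{cor}
\noindent Proof: The quotient by $J_k$ has dimension $N=(k+1)^nD_1\cdots D_s$. If the $x_i$ are roots of unity, then
$|f_j(x)|\leq2$ and so $f_j(x)+3\neq0$. Thus there are $N$ distinct zeros, and $J_k$ is radical.

The ideal of the forms of highest degree of the elements of $J_k$ has colength $N$. It contains
$H_k=\langle x_i^{k+1},\ w_j^{D_j}-f_j\rangle$, which also has colength $N$. So the two are equal and $\lt(J_k)=\lt(H_k)$.
For a homogeneous ideal and the reverse lexicographic order, passing to the initial ideal commutes with adding the last
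variables (\cite{eisenbud}, proposition 15.12). Since $H_k+\langle w\rangle=\langle I_k,w\rangle$, a term in $x$ alone lies
in $\lt(H_k)$ if and only if it lies in $\lt(I_k)$. \qed

\vspace{3mm}

We return to series of singularities. For an isolated singularity $F$ at the origin, let $M$ be the quotient of the complex
power series ring by the partial derivatives of $F$. The Milnor number is $\mu(F)=\dim M$, and the Tjurina number is
$\tau(F)=\dim M/FM$.

\begin{cor}
Put $\sigma=w_1\cdots w_s$. For large $k$ the ep-polynomial
\[F_k=\sum_{i=1}^nx_i^{k+2}+\sum_{j=1}^sw_j^3+\sum_{j=1}^sf_j\,\frac{\sigma}{w_j}\]
has an isolated singularity at the origin, with
\[\mu(F_k)=2^s(k+1)^n,\qquad\tau(F_k)=(2^s-2)(k+1)^n+2\dim_\Q\Q[x]/I_k.\]
Thus $\tau(F_k)$ agrees with a quasi-polynomial for $k\in S$ and exceeds it by two for $k\notin S$.
\end{cor}
\noindent Proof: Give $x_i$ the weight $1/(k+2)$ and $w_j$ the weight $1/3$. Each $f_j\sigma/w_j$ is weighted homogeneous of
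weight greater than one. So $F_k$ is semiquasihomogeneous, and a monomial basis of the Milnor algebra of its principal part
is a basis of $M$ (\cite{agv}, section 12.2). This basis consists of the $x^\beta w^\gamma$ with $\beta_i\leq k$ and
$\gamma_j\leq1$, which gives $\mu(F_k)$. By Euler's identity, $F_k=\sum_jc_jf_j\sigma/w_j$ in $M$ with nonzero constants
$c_j$.

Let $W\subset M$ be the ideal generated by the $w_j$. The partial derivatives show that $x_i^{k+1}\in W^{s-1}$ and
$w_j^2\in W^{s-2}\subset W^4$. Every term of degree $s+1$ in $w$ is divisible by some $w_j^2$. Hence
$W^{s+1}\subset W^{s+3}$, and $W^{s+1}=0$ by Nakayama's lemma. It follows that a term of degree at least $s-1$ in $w$ is
zero in $M$ as soon as it is divisible by some $x_i^{k+1}$ or $w_j^2$.

Put $\Lambda=\C[x]/\langle x_1^{k+1},\ldots,x_n^{k+1}\rangle$ and identify the vector space $M$ with
$\bigoplus_\gamma\Lambda w^\gamma$ by means of the basis. Multiplication by $F_k$ then acts by
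\[h\mapsto\sum_jc_jhf_j\frac{\sigma}{w_j},\qquad hw_j\mapsto c_jhf_j\sigma\qquad(h\in\Lambda),\]
and it kills the other summands. The first map has as kernel the annihilator of $I_k\Lambda$. Since $\Lambda$ is
Gorenstein, its rank is $\dim I_k\Lambda$. The image of the second is $(I_k\Lambda)\sigma$. The two images lie in different
summands, so $\tau(F_k)=\mu(F_k)-2\dim I_k\Lambda$. This is the stated formula. \qed

\section{The computability problem}
\label{seccomp}
Since stability can fail, one would like to recognize the stable ideals and to find their bases. We show that neither is
possible. Binomial ep-ideals are given by finitely many integers, so the field plays no role here.

\begin{theo}
No algorithm accepts all semilinear binomial ep-ideals and rejects all binomial ep-ideals which are not weakly stable. In
particular both properties are undecidable, and so is every property between them.
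\end{theo}
\noindent Proof: For a Turing machine $T$, let $S$ be the complement of the set of all $k=2^j$ such that $T$ halts within
$j$ steps on the empty input. From $T$ we can compute a machine deciding $S$ in linear space, together with a space bound.
So we can compute the ideal $I_k$ of the program of lemma \ref{lemspace}.

If $T$ does not halt, then $S=\N$. In this case $\Gamma_k$ is connected for large $k$, and $I_k$ is semilinear by theorem
\ref{theoprog}. If $T$ halts, then for large $k$ we have $[z]\notin\lt(I_k)$ exactly when $k$ is a power of two, so $I_k$ is
not weakly stable. The algorithm would therefore decide the halting problem. \qed

\vspace{3mm}

For the second result we need ideals which are semilinear whether or not a machine halts. A deterministic two-counter
machine has finitely many states and two counters with values in $\N$. Its next step, if there is one, depends only on the
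state and on which counters are zero. A step changes the state and changes at most one counter, by one. The machine is
\emph{reversible} if its partial successor map is injective. Morita \cite{morita} showed that such machines are universal.
In particular it is undecidable whether the run of a reversible two-counter machine from a given configuration is finite
(see also \cite{kariollinger}). Below we code the counters by prime powers, as Minsky and Conway \cite{conway} did, and we
exclude periodic runs by counting the steps (cf. \cite{kariollinger}).

\begin{lemma}\label{lemrev}
From a reversible two-counter machine and an initial configuration one can compute a program with one register and the
following properties. If the run is infinite, then $\Gamma_k$ is connected for large $k$. If the run is finite, then for
large $k$ exactly one component of $\Gamma_k$ does not contain $0$. This component contains $z$ and is independent of $k$.
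\end{lemma}
\noindent Proof: If the machine passes from $(q,i,j)$ to $(q',i',j')$, put
\[g(q,2^i3^jh)=(q',2^{i'}3^{j'}\cdot5h)\qquad\text{for all }h\geq1\text{ prime to }6.\]
The partial map $g$ is injective. Fix $q$ and $r\in\{1,\ldots,6\}$. On the configurations $(q,6\eta+r)$ the map $g$ is
either undefined or of the form
\[(q,6\eta+r)\to(q',6\rho\eta+\rho r),\qquad\rho\in\{5,10,15,\tfrac52,\tfrac53\},\]
where $6\rho$ and $\rho r$ are integers. So $g$ is given by finitely many moves. Let $c$ be the code, with $h=1$, of the
initial configuration. It is not in the image of $g$. Each application of $g$ raises the exponent of $5$, so the orbit of $c$
is finite if and only if the run is finite.

Add two new states $q_0$ and $\bot$ and the following arcs:
\begin{itemize}
\item $z\to c$;
\item $(\bot,\xi)\to(\bot,\xi+1)$ for all $\xi$;
\item $(q,\xi)\to(\bot,\xi)$ whenever $q\neq\bot$ and $(q,\xi)$ is neither $z$, nor $c$, nor in the image of $g$.
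\end{itemize}
By the remark at the beginning of section \ref{secstab}, finitely many moves suffice. Finally add the reverse of every move.

Consider the infinite undirected graph formed by all arcs. Since $g$ is injective, the component of $z$ consists of $z$ and
the orbit of $c$. Take any configuration outside this component whose state is not $\bot$. From it we can apply $g^{-1}$
only finitely often, and we end at a configuration joined to the state $\bot$. Hence there is just one other component, and
it is infinite.

As every arc has a reverse, the components of $\Gamma_k$ not containing $0$ are exactly the components of the infinite graph
which lie entirely in the box. The lemma follows. \qed

\begin{theo}\label{theocomp}
There is no algorithm which, given a homogeneous, zero-dimensional, binomial ep-ideal in six variables that is promised to
be semilinear, returns formulas of Presburger arithmetic describing its reduced Gr\"{o}bner basis for all large $k$. This
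holds even if the algorithm does not have to say from which $k$ on its answer is valid.
\end{theo}
\noindent Proof: The ideal $I_k$ of the program of lemma \ref{lemrev} has $4\cdot1+2=6$ variables. By theorem
\ref{theoprog} it is semilinear, whether the run is finite or not. By lemma \ref{lemsim} and (\ref{eqleast}), the run is
infinite if and only if, for all large $k$, the term $[z]$ is divisible by the leading term of an element of the reduced
Gr\"{o}bner basis. The output of the algorithm would turn this condition into a sentence of Presburger arithmetic, whose
truth can be decided. This contradicts Morita's theorem. \qed

\subsection*{Conclusion and open questions}
A single parameter in the exponents suffices to encode every computation in linear space, and for membership in binomial
ideals nothing more can be encoded. Positive results on stability must therefore restrict the shape of the generators or the
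number of variables. It is not enough to require the ideal to be zero-dimensional and either binomial or radical.

Two questions remain. The first is the least number of variables in which weak stability fails. The second is the narrow
form of the computability problem. Suppose that for large $k$ the reduced Gr\"{o}bner basis is promised to be a fixed finite
list of ep-polynomials. Can this list be computed? Theorem \ref{theocomp} does not decide this, because the size of a
semilinear basis may grow with $k$.

\end{document}
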